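\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\vec}{\mathbf}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CN}{\mathbb{C}\mathrm{N}}
\newcommand{\SNR}{\mathtt{SNR}}
\newcommand{\INR}{\mathtt{INR}}
\newcommand{\snr}{\mathtt{snr}}
\newcommand{\Csum}{C_\Sigma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ksep}{k_{\mathrm{sep}}}
\newcommand{\katt}{k_{\mathrm{att}}}
\DeclareMathOperator{\Var}{Var}

\title{Sum-capacity of random dense Gaussian\\ interference networks:
a proof by symmetry}
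\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the $n$ transmitters and $n$ receivers of a Gaussian interference
network are placed independently at random, the sum-capacity per user tends
to $\frac12\EE\log(1+2\SNR)$. This is the main theorem of Aldridge's thesis,
where it appears as joint work with Johnson and Piechocki. We give a short
proof under the same hypotheses.

The new part is the converse. The users who beat ergodic interference
alignment across a given threshold form a set in which the pairing of
transmitters with receivers can be read off from the node positions. For a
given set of $m$ users this has probability at most $1/m!$, so the largest
such set has expected size $O(\sqrt n)$. Integrating over the threshold
finishes the proof.

The same inequality gives exponential convergence, which the thesis leaves
as an open problem.
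\end{abstract}

\section{Introduction}

Ergodic interference alignment, due to Nazer, Gastpar, Jafar, and Vishwanath
\cite{Nazer}, lets each user of a phase-fading network communicate at rate
$\frac12\log(1+2\SNR)$, however many interferers are present. Several
results say that the sum-capacity $\Csum$ of a large random network is
hardly more than the total of these rates.

Jafar \cite{Jafar} showed this when the direct links all have the same
strength and the crosslink strengths are IID. Johnson, Aldridge, and
Piechocki \cite[Theorem 1.5]{JAP} showed it for nodes placed uniformly in a
bounded region with smooth boundary, with a continuous decreasing attenuation
function. Their method is to cut space into boxes and match up users from
neighbouring boxes. The most general statement is the following, from
\cite[Theorem 3]{AJP} and \cite[Theorem 4.3]{Thesis}. (Its terms are
defined in Section \ref{sec:model}.)

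\begin{theorem}\label{thm:main}
In a spatially separated IID network with power-law attenuation, for every
$\epsilon>0$,
\[
  \PP\left(\left|\frac{\Csum}{n}-\frac12\EE\log(1+2\SNR)\right|>\epsilon\right)
  \to0\qquad\text{as $n\to\infty$.}
\]
\end{theorem}

The argument in \cite{AJP,Thesis} is the simplest that we know of. It
conditions on the largest $\SNR$ being moderate, bounds from below the
conditional probability that a crosslink is a `bottleneck', estimates the
covariances between bottlenecks, and compares two weighted counts of them
using Chebyshev's inequality.

We keep the two information-theoretic ingredients of all these works, namely
alignment and a bound on the rates of two users. Both are proved below
(Lemmas \ref{lem:align} and \ref{lem:two}) so that the paper can be read on
its own. The rest of the converse is replaced by one symmetry argument and
one integral, in Subsections \ref{sec:count} and \ref{sec:finish}. These
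involve no conditioning, variances, partitions of space, or matchings.

\section{Model}\label{sec:model}

The model is that of \cite[Section 4.2]{Thesis}. Logarithms are to base $2$,
we write $x^+=\max\{x,0\}$, and $n\geq2$.

\subsection{Communication model}

User $i$ consists of a transmitter at $\vec T_i\in\RR^d$ and a receiver at
$\vec R_i\in\RR^d$. For a measurable attenuation function
$a\colon\RR_+\to\RR_+$, the gain at receiver $i$ from transmitter $j$ is
$g_{ij}=a(\|\vec R_i-\vec T_j\|)$. Thus $\SNR_i=g_{ii}$, and
$\INR_{ij}=g_{ij}$ for $i\neq j$. In timeslot $t$, receiver $i$ hears
\[
  Y_i[t]=\sum_{j=1}^n\sqrt{g_{ij}}\,\ee^{\ii\Theta_{ij}[t]}X_j[t]+Z_i[t].
\]
The phases $\Theta_{ij}[t]$ are uniform on $[0,2\pi)$, the noises $Z_i[t]$
are $\CN(0,1)$, and all of these are independent. The gains are constant in
time and known to every node, and every node learns the phases of a timeslot
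as that timeslot begins.

The messages $m_1,\dots,m_n$ are independent and uniform. In a code of
blocklength $N$, the input $X_j[t]$ is a function of $m_j$ and the phases so
far, subject to $\frac1N\sum_t|X_j[t]|^2\leq1$. A rate vector $\vec r$ is
\emph{achievable} if there are codes with at least these rates and
arbitrarily small error probability, and $\Csum$ is the supremum of
$\sum_ir_i$ over achievable $\vec r$.

\begin{definition}
There is \emph{power-law attenuation} if, for some $\alpha,\katt>0$, we have
$a(\rho)\leq\katt\rho^{-\alpha}$ whenever $\rho>0$.
\end{definition}

\subsection{Node position model}

\begin{definition}
In an \emph{IID network}, the $2n$ positions are independent, each
$\vec T_i$ having a law $\PP_T$ and each $\vec R_i$ a law $\PP_R$. The
network is \emph{spatially separated} if, for some $\beta,\ksep>0$, we have
$\PP(\|\vec R_1-\vec T_1\|\leq\rho)\leq\ksep\rho^\beta$ whenever $\rho>0$.
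\end{definition}

Put
\[
  S_{ij}=\tfrac12\log(1+2g_{ij}),\qquad
  E=\EE S_{11}=\tfrac12\EE\log(1+2\SNR).
\]
For $s\geq1$, the event $2S_{11}>s$ forces $g_{11}>2^{s-2}$, and hence
$\|\vec R_1-\vec T_1\|\leq(4\katt2^{-s})^{1/\alpha}$. So
\begin{equation}\label{eq:tail}
  \PP(2S_{11}>s)\leq\ksep(4\katt)^{\beta/\alpha}\,2^{-s\beta/\alpha}
  \qquad\text{for $s\geq1$,}
\end{equation}
and in particular $E$ is finite. As the $S_{ii}$ are IID, the weak law of
large numbers gives
\begin{equation}\label{eq:lln}
  \frac1n\sum_{i=1}^nS_{ii}\to E\qquad\text{in probability.}
\end{equation}
Our task is therefore to compare $\Csum$ with $\sum_iS_{ii}$.

\section{Proof: achievability}

The lower bound is the alignment theorem of \cite{Nazer}, and the proof
follows their scheme. A reader who knows this result can go straight to
Section \ref{sec:converse}.

\begin{lemma}\label{lem:align}
For any gains, $\Csum\geq\sum_iS_{ii}$.
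\end{lemma}

\begin{proof}
Fix $P\in(0,1)$ and an even integer $q$, and cut the circle into $q$ equal
arcs. The \emph{type} of a timeslot is the matrix of arcs containing its
phases; there are $Q=q^{n^2}$ equally likely types. Pair each type with the
one obtained by rotating its off-diagonal arcs through $\pi$.

Let $\ell=\lfloor PN/Q\rfloor$. For each of the $Q/2$ pairs of types, every
transmitter uses a separate random codebook of length $\ell$ with IID
$\CN(0,P)$ letters. It sends the $k$th letter of its codeword at the $k$th
occurrence of each of the two types, and is silent at occurrences after the
$\ell$th. As $N\to\infty$, with probability tending to $1$ every type occurs
at least $\ell$ times and every codeword sent has power at most $1$.
(Codewords of higher power are replaced by zero.)

Receiver $i$ adds the outputs of two paired timeslots, and undoes the phase
that its direct link had in one of them. This leaves
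\[
  \tilde Y_i=2\sqrt{g_{ii}}\,X_i+\sum_{j=1}^nD_{ij}X_j+\tilde Z_i,\qquad
  |D_{ij}|\leq\frac{2\pi}q\sqrt{g_{ij}},\qquad\tilde Z_i\sim\CN(0,2).
\]
For each pair of types, averaging over the other users' codebooks makes this
a memoryless channel. By Shannon's random coding theorem, it supports every
rate below $\I(X_i:\tilde Y_i)$. Since Gaussians maximise entropy, for any
constant $c$,
\[
  \I(X_i:\tilde Y_i)\geq\HH(X_i)-\HH(X_i-c\tilde Y_i)
  \geq\log\frac{P}{\EE|X_i-c\tilde Y_i|^2}.
\]
With $c=P\sqrt{g_{ii}}/(1+2Pg_{ii})$, the last expression tends to
$\log(1+2Pg_{ii})$ as $q\to\infty$, uniformly over the pairs of types. The
number of letters per timeslot is $Q\ell/(2N)$, which tends to $P/2$.
Letting $N\to\infty$, then $q\to\infty$, then $P\to1$, all users
simultaneously approach the rates $S_{ii}$.
\end{proof}

\section{Proof: converse}\label{sec:converse}

A bottleneck link stops its two users from both exceeding a certain rate.
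We show that, at any one level, only small sets of users avoid such links,
and then add up over the levels.

\subsection{Bottleneck links}

\begin{definition}
Let $s\geq0$ and $i\neq j$. The crosslink $j\to i$ is an
\emph{$s$-bottleneck} if
\[
  S_{ii}\leq s\qquad\text{and}\qquad S_{jj}\leq S_{ij}\leq s.
\]
\end{definition}

In \cite{AJP,Thesis} these conditions are used at the single level
$s=E+\epsilon/2$; we shall use every level. The next lemma is Jafar's
two-user bound \cite[Lemma 1]{Jafar}, as extended in \cite[Lemma 2.1]{JAP}.

\begin{lemma}\label{lem:two}
Fix the gains, and let $\vec r$ be achievable. Then $r_j\leq2S_{jj}$ for
every $j$, and $r_i+r_j\leq2s$ for every $s$-bottleneck $j\to i$.
\end{lemma}

\begin{proof}
Take $i\neq j$, and let $W$ consist of all the phases and all the messages
other than $m_i$ and $m_j$. By Fano's inequality,
\begin{equation}\label{eq:fano}
  r_i\leq\tfrac1N\I(m_i:\vec Y_i\mid W)+o(1),\qquad
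  r_j\leq\tfrac1N\I(m_j:\vec Y_j\mid W,m_i)+o(1),
\end{equation}
where $o(1)$ vanishes with the error probability. Given $W$ and $m_i$, we
can subtract the known signals and undo the known phases. This reduces
$\vec Y_j$ to $\sqrt{g_{jj}}\,\vec X_j$ plus standard Gaussian noise, and
$\vec Y_i$ to $\sqrt{g_{ij}}\,\vec X_j$ plus standard Gaussian noise. The
capacity bound for the Gaussian channel now gives
$r_j\leq\log(1+g_{jj})\leq2S_{jj}$.

Suppose $j\to i$ is an $s$-bottleneck. Then $g_{jj}\leq g_{ij}$, so the
first reduced output can be simulated from the second by scaling it down and
adding independent noise. By data processing, we may replace $\vec Y_j$ by
$\vec Y_i$ in \eqref{eq:fano}. The chain rule and the Gaussian entropy bound
then give
\[
  r_i+r_j\leq\frac1N\I(m_i,m_j:\vec Y_i\mid W)+o(1)
  \leq\frac1N\sum_{t=1}^N\EE\log\Var(Y_i[t]\mid W)+o(1).
\]
Given $W$, the inputs $\vec X_i$ and $\vec X_j$ are independent and the
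other inputs are constant, so
\[
  \Var(Y_i[t]\mid W)=1+g_{ii}\Var(X_i[t]\mid W)+g_{ij}\Var(X_j[t]\mid W).
\]
By Jensen's inequality and the power constraint,
\[
  r_i+r_j\leq\log(1+g_{ii}+g_{ij})\leq2\max\{S_{ii},S_{ij}\}\leq2s.\qedhere
\]
\end{proof}

\subsection{One counting lemma}\label{sec:count}

\begin{definition}
A set $A$ of users is \emph{$s$-free} if $S_{jj}\leq s$ for all $j\in A$,
and no crosslink between members of $A$ is an $s$-bottleneck. We write $M_s$
for the largest size of an $s$-free set. (The empty set is $s$-free.)
\end{definition}

In an $s$-free set, each transmitter can pick out its own receiver: of its
links into the set that have level at most $s$, the direct link is strictly
the strongest. But the receivers are exchangeable, so this rule is no more
likely to produce the true pairing than any other.

\begin{lemma}\label{lem:count}
In an IID network, for every $s\geq0$,
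\[
  \EE\exp(2M_s)\leq\exp(2\ee\sqrt n),\qquad\text{and hence}\qquad
  \EE M_s\leq\ee\sqrt n.
\]
\end{lemma}

\begin{proof}
Fix a set $A$ of $m$ users. For a permutation $\pi$ of $A$, let $F_\pi$ be
the event that, for every $j\in A$,
\[
  \text{$\pi(j)$ is the unique maximiser of $S_{ij}$ over
  $\{i\in A:S_{ij}\leq s\}$.}
\]
These $m!$ events are disjoint. They are also equally likely, because
permuting the receivers does not change the law of the network. If $A$ is
$s$-free then $F_{\mathrm{id}}$ occurs, so
$\PP(A\text{ is $s$-free})\leq1/m!$.

Now $\exp(2M_s)$ is at most the sum of $\exp(2|A|)$ over all $s$-free sets
$A$. Therefore
\[
  \EE\exp(2M_s)\leq\sum_{m=0}^n\binom nm\frac{\ee^{2m}}{m!}
  \leq\sum_{m=0}^\infty\left(\frac{(\ee\sqrt n)^m}{m!}\right)^2
  \leq\exp(2\ee\sqrt n).
\]
The second claim follows from Jensen's inequality.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}

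\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the node positions and any achievable $\vec r$. For each $s\geq0$, the
set
\[
  A_s=\{i:S_{ii}\leq s<r_i\}
\]
is $s$-free by Lemma \ref{lem:two}, since the rates of any two of its
members add to more than $2s$. So $|A_s|\leq M_s$.

Let $L>0$. User $i$ belongs to $A_s$ exactly when $s\in[S_{ii},r_i)$, and
$r_i\leq2S_{ii}$. Splitting this interval at $L$ gives
\[
  r_i-S_{ii}\leq\int_0^L\mathbf 1[i\in A_s]\,\ud s+(2S_{ii}-L)^+.
\]
Sum over $i$, use $|A_s|\leq M_s$, and take the supremum over $\vec r$.
Together with Lemma \ref{lem:align}, this shows that for every placement of
the nodes,
\begin{equation}\label{eq:key}
  0\leq\Csum-\sum_{i=1}^nS_{ii}
  \leq\int_0^LM_s\,\ud s+\sum_{i=1}^n(2S_{ii}-L)^+=:\Delta.
\end{equation}
By Fubini's theorem and Lemma \ref{lem:count},
\begin{equation}\label{eq:mean}
  \frac{\EE\Delta}n\leq\frac{\ee L}{\sqrt n}+\EE(2S_{11}-L)^+.
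\end{equation}
Take $L=n^{1/4}$. Both terms tend to $0$, the second because $E$ is finite.
So $\Delta/n\to0$ in probability by Markov's inequality, and the theorem
follows from \eqref{eq:lln} and \eqref{eq:key}.
\end{proof}

\section{Conclusion}

Inequality \eqref{eq:key} also controls the speed of convergence. The second
part of the following answers the question that closes
\cite[Section 4.3]{Thesis}.

\begin{corollary}\label{cor:rate}
Under the hypotheses of Theorem \ref{thm:main}:
\begin{enumerate}
\item $nE\leq\EE\Csum\leq nE+(\ee\alpha/\beta)\sqrt n\log n+O(1)$;
\item for every $\epsilon>0$ there is a $c>0$ such that
$\PP(|\Csum/n-E|>\epsilon)\leq\ee^{-cn}$ for all large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Integrating \eqref{eq:tail} gives $\EE(2S_{11}-L)^+=O(2^{-L\beta/\alpha})$.
The first part follows on putting $L=(\alpha/\beta)\log n$ in
\eqref{eq:key} and \eqref{eq:mean}.

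For the second part, fix $L$ so that the IID variables
$V_i=S_{ii}+(2S_{ii}-L)^+$ have mean at most $E+\epsilon/3$. By
\eqref{eq:key}, a deviation of more than $\epsilon$ requires at least one of
\[
  \sum_iS_{ii}<n(E-\epsilon),\qquad
  \sum_iV_i>n\Big(E+\frac{2\epsilon}3\Big),\qquad
  \int_0^LM_s\,\ud s>\frac{\epsilon n}3.
\]
The $S_{ii}$ and $V_i$ have exponential tails by \eqref{eq:tail}, so
Chernoff's bound makes the first two events exponentially unlikely. For the
third, Jensen's inequality and Lemma \ref{lem:count} give
\[
  \EE\exp\left(\frac2L\int_0^LM_s\,\ud s\right)
  \leq\frac1L\int_0^L\EE\exp(2M_s)\,\ud s\leq\exp(2\ee\sqrt n),
\]
so its probability is at most $\exp\big(2\ee\sqrt n-2\epsilon n/(3L)\big)$.
\end{proof}

The proof of Theorem \ref{thm:main} used only two facts about the matrix
$(S_{ij})$: its law is unchanged by permuting the rows, and its diagonal
entries are IID with finite mean. So spatial separation and power-law
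attenuation can be replaced by the single assumption $E<\infty$. The gains
may also be multiplied by IID factors of finite mean, independent of the
positions and drawn once for all time, as with static Rayleigh amplitudes.
Amplitudes that change between timeslots lie outside the model of Theorem
\ref{thm:main}, and we have not considered them.

\section*{Notes}

Theorem \ref{thm:main} and its model are due to Aldridge, Johnson, and
Piechocki \cite{Thesis,AJP,JAP}, whose work is the closest to this paper.
Bottleneck links are due to Jafar \cite{Jafar}. Lemmas \ref{lem:align} and
\ref{lem:two} are not new, and the standard facts of information theory used
in their proofs can be found in \cite{CoverThomas}.

The estimate $\binom nm/m!$ in Lemma \ref{lem:count} is borrowed from the
classical upper bound on the longest increasing subsequence of a random
permutation; see Hammersley \cite{Hammersley}. We believe the new points are
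that $s$-free sets obey this estimate, the integration over levels in
\eqref{eq:key}, and Corollary \ref{cor:rate}.

The converse in \cite{AJP} and \cite[Subsection 4.5.3]{Thesis} chooses a
rate vector before the nodes are placed, and shows that this vector is
unlikely to be achievable. As the best rate vector depends on the positions,
a further argument is needed to pass from there to $\Csum$. The issue does
not arise here, because $\Delta$ does not depend on $\vec r$.

\end{document}
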